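\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\M}{\mathcal M}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\LMlt}{\mathrm{LMlt}}
\newcommand{\dep}[1]{^{\langle #1\rangle}}

\begin{document}

\title{On nilpotent loops, their multiplication groups and the Magnus map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a loop is nilpotent with respect to the commutator-associator filtration if and only if its multiplication group is nilpotent. The respective classes $n$ and $c$ satisfy $c\le n\le 2^{c-1}$, and all such pairs occur. Since $n$ turns out to be the class of supernilpotence, this answers two questions of Semani\v sinov\'a and Stanovsk\'y. We also prove the Magnus--Witt theorem for free loops and free commutative loops: their commutator-associator and dimension filtrations coincide, and the successive quotients are the groups of primitive elements in the corresponding free ring. Finally, free products of residually torsion-free nilpotent loops are residually torsion-free nilpotent, and the Magnus map is injective on the whole loop ring, with arbitrary coefficients.
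\end{abstract}

\maketitle

\section{Introduction}

The nilpotency of a loop $L$ can be measured inside the loop, in its loop ring, or in its multiplication group. The internal measure used here is Mostovoy's commutator-associator filtration $\gamma_nL$ \cite{M1}, and the word \emph{nilpotent} will always refer to it. The loop ring gives the dimension subloops \cite{MP}. Over $\Q$, these are the isolators of the $\gamma_nL$ \cite{M2}, and a loop is \emph{torsion-free nilpotent} if one of them is trivial. Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS} proved two theorems about such loops: the class of the left multiplication group does not exceed that of the loop, and free loops, as well as free commutative loops, are residually torsion-free nilpotent. We strengthen both theorems.

Our first result, Theorem~\ref{mlt}, says that an arbitrary loop is nilpotent if and only if its full multiplication group is, and that the class $n$ of the loop and the class $c$ of the group satisfy
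$$c\le n\le 2^{c-1}.$$
Every pair allowed by these inequalities occurs. The equivalence also holds for torsion-free nilpotency. Along the way we identify $n$ with the class of supernilpotence in the sense of universal algebra \cite{Bu, AM}; the relation between these two notions was left open in \cite{SV}. For supernilpotence, the inequality $c\le n$ is due to Semani\v sinov\'a and Stanovsk\'y \cite{SS}. Using the work of Wright \cite{Wright}, they also observed that a \emph{finite} loop with a nilpotent multiplication group is supernilpotent. They asked whether finiteness is needed and whether $n$ is bounded in terms of $c$ \cite[Problems 1 and 2(2)]{SS}; see also \cite{KM}. Theorem~\ref{mlt} answers both questions, with the best possible bound.

The second result concerns a free loop, or a free commutative loop, $F$. By \cite{MPS}, its dimension subloops have trivial intersection. Theorem~\ref{magnus} determines them: over $\Z$ and over $\Q$ they are equal to the $\gamma_nF$, and over $\Fp$ they are given by the same formula as for groups. Moreover, $\gamma_nF/\gamma_{n+1}F$ is the group of primitive elements of degree $n$ in the corresponding free ring. In particular, free nilpotent loops are torsion-free. This is the analogue of the theorem of Magnus and Witt \cite[Chapter 5]{MKS}; the description of the quotients was previously known after tensoring with $\Q$ \cite{MP, M2}. Theorem~\ref{product} then extends the residual statement of \cite{MPS} from free loops to free products and from loops to loop rings. Its prototypes for groups are due to Mal'cev \cite{Malcev} and Fox \cite{Fox}.

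The first two results rest on one fact, Proposition~\ref{key}, about integral coordinates on a homogeneous space of a filtered group. Coordinates of this kind go back to Jennings and Hall \cite{Hall}, and were used for loops, over $\Q$, in \cite{M2}. We control them by means of cubes, an idea borrowed from Host and Kra \cite{HK} and from the theory of higher commutators \cite{Op}. The third result uses, like \cite{MPS}, the central extensions of Higman \cite{Higman}. None of the proofs depends on the theorems of \cite{MPS}.

\section{Preliminaries}

\subsection{Nilpotent loops}
The left and right multiplications by an element $a$ of a loop $L$ are denoted by $L_a$ and $R_a$. Together they generate the \emph{multiplication group} $\Mlt(L)$, while the $L_a$ alone generate $\LMlt(L)$. The commutator and the associator are
$$[a,b]=(ba)\backslash(ab),\qquad (a,b,c)=(a(bc))\backslash((ab)c).$$
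The \emph{deviations} are defined recursively: if $A(x)$ is the associator or a deviation, regarded as a function of one of its arguments, then $(A(x)A(y))\backslash A(xy)$ is a deviation, with one argument more. We call the commutator, the associator and the deviations \emph{basic operations}, and their compositions \emph{brackets}. A bracket equals $1$ as soon as one of its arguments does.

An \emph{$N$-sequence} is a chain of normal subloops $L=N_1\supseteq N_2\supseteq\ldots$ such that
$$\theta(N_{p_1},\ldots,N_{p_k})\subseteq N_{p_1+\ldots+p_k}$$
for each basic operation $\theta$. In this case $N_j/N_{j+1}$ is central in $L/N_{j+1}$, and the brackets induce multilinear operations on $\bigoplus N_j/N_{j+1}$; see \cite{M1} and \cite[Section 1]{M2}. Intersections of $N$-sequences, their preimages under homomorphisms and their images under surjective homomorphisms are again $N$-sequences. The smallest $N$-sequence is the \emph{commutator-associator filtration} $\gamma_nL$; for a group it is the lower central series. We set $\gamma_0L=L$. The loop is \emph{nilpotent of class $n$} if $\gamma_{n+1}L=1\neq\gamma_nL$.

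We shall need a weighted form of an observation from \cite{M1}.

\begin{lem}\label{span}
Let $E$ be a loop generated by elements $y_i$ with positive integer weights $k_i$, and let $E_j$ be the smallest $N$-sequence such that $y_i\in E_{k_i}$. Then $E_j/E_{j+1}$ is generated by the classes of the brackets in the $y_i$ of total weight $j$, where the $y_i$ themselves count as brackets.
\end{lem}
\begin{proof}
Consider the normal subloop generated by the $y_i$ with $k_i\ge j$ and by the sets $\theta(E_{p_1},\ldots,E_{p_k})$ with $\theta$ basic and $\sum p_i\ge j$. It is contained in $E_j$. These subloops form an $N$-sequence, so they coincide with the $E_j$ by minimality. As $E_j/E_{j+1}$ is central, it is generated, as an abelian group, by the listed elements with $k_i=j$ or $\sum p_i=j$. In the latter case all the $p_i$ are less than $j$, and we conclude by induction and multilinearity.
\end{proof}

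\subsection{Dimension subloops and the Magnus map}
For a nilpotent algebra $\ga$, not necessarily associative, the set $1+\ga$ is a loop. Let $\Lambda$ be a commutative unital ring, $I\subset\Lambda L$ the augmentation ideal and $I^n$ the span of all products of at least $n$ elements of $I$. The \emph{dimension subloop} $D_n(L,\Lambda)=L\cap(1+I^n)$ is the kernel of the homomorphism $L\to 1+I/I^n$. The group $\Mlt(L)$ preserves each $I^n$ and acts trivially on $I^n/I^{n+1}$. The dimension subloops form an $N$-sequence \cite{MP}, so that
$$\gamma_nL\subseteq D_n(L,\Lambda).$$

The \emph{degree} of a loop word in one letter is its value at the element $1$ of the group $\Z$. The Jennings theorem for loops \cite{M2} states that $D_n(L,\Q)$ is the normal subloop generated by all $a$ such that $w(a)\in\gamma_nL$ for some word $w$ of non-zero degree. The loop $L$ is \emph{torsion-free nilpotent} if $D_n(L,\Q)=1$ for some $n$.

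From now on, $F$ is either the free loop or the free commutative loop on a finite set $\bx=\{x_1,\ldots,x_r\}$. Accordingly, $\Lambda\{\bX\}$ is the free unital non-associative algebra, or the free unital commutative non-associative algebra, on $\bX=\{X_1,\ldots,X_r\}$. The ideal generated by $\bX$ is denoted by $\gm$. The \emph{Magnus map} $\M$ is the homomorphism from $\Lambda F$ to the completion of $\Lambda\{\bX\}$ with $\M(x_i)=1+X_i$.

\begin{lem}[\cite{MP}]\label{taylor}
The Magnus map induces an isomorphism $\Lambda F/I^n\to\Lambda\{\bX\}/\gm^n$.
\end{lem}
Indeed, the inverse is given by $X_i\mapsto x_i-1$.

\section{Cubes}

Throughout this section, $S$ is a finite set and $2^S$ is the set of its subsets.

\subsection{Cubes in a loop}
For $a\in L$ and $T\subseteq S$, let $a_{[T]}\colon 2^S\to L$ take the value $a$ on the sets that contain $T$, and the value $1$ elsewhere. The functions $2^S\to L$ form a loop under pointwise multiplication. Let $C^S(L)$ be its subloop generated by all $a_{[T]}$ with $a\in\gamma_{|T|}L$.

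\begin{lem}\label{corner}
Let $f\in C^S(L)$ and $T\subseteq S$. If $f(U)=1$ for all $U\subsetneq T$, then $f(T)\in\gamma_{|T|}L$.
\end{lem}
\begin{proof}
We proceed by deleting variables; compare \cite[Section 1.2]{M2}. Restriction to $2^T$ maps $C^S(L)$ to $C^T(L)$, so we may assume that $T=S\ne\emptyset$. Write
$$f=w\bigl((a_1)_{[T_1]},\ldots,(a_m)_{[T_m]}\bigr),\qquad a_i\in\gamma_{|T_i|}L,$$
where $w$ lies in the free loop $E$ on $y_1,\ldots,y_m$. Give $y_i$ the weight $\max(1,|T_i|)$ and let $E_j$ be as in Lemma~\ref{span}. Define $\varepsilon\colon E\to L$ by $y_i\mapsto a_i$. For $V\subseteq S$, let $\pi_V$ be the endomorphism of $E$ that sends $y_i$ to $1$ if $T_i$ meets $V$, and fixes $y_i$ otherwise. By minimality, $\varepsilon(E_j)\subseteq\gamma_jL$ and $\pi_V(E_j)\subseteq E_j$. We also have $\pi_V\pi_{V'}=\pi_{V\cup V'}$ and
$$\varepsilon\pi_V(w)=f(S\setminus V),$$
which is $1$ unless $V$ is empty.

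For $s\in S$, write $\pi_s=\pi_{\{s\}}$. Replacing $w$ by $\pi_s(w)\backslash w$ does not change any of the elements $\varepsilon\pi_V(w)$. The new word is killed by $\pi_s$, and also by each $\pi_{s'}$ that killed the old one. Doing this for each $s$ in turn, we may assume that $\pi_s(w)=1$ for all $s\in S$.

Suppose that $w\in E_j$ with $j<|S|$. For a bracket of total weight $j$, the sets $T_i$ attached to its arguments cannot cover $S$, so this bracket is fixed by some $\pi_s$. By Lemma~\ref{span}, the endomorphism $\prod_s(1-\pi_s)$ of $E_j/E_{j+1}$ is zero. Since it fixes the class of $w$, we get $w\in E_{j+1}$. Therefore, $w\in E_{|S|}$ and $f(S)=\varepsilon(w)\in\gamma_{|S|}L$.
\end{proof}

Let $B^S\subseteq C^S(L)$ be the subloop generated by the constant functions and the $a_{[T]}$ with $|T|=1$. A loop is \emph{$n$-supernilpotent} if and only if, for $|S|=n+1$, no two elements of $B^S$ differ at $S$ alone. This is Opr\v sal's form of the definition; see \cite{Op} and \cite[Section 2]{SS}.

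\begin{prop}\label{super}
A loop $L$ is $n$-supernilpotent if and only if $\gamma_{n+1}L=1$.
\end{prop}
\begin{proof}
For $|S|=m\geq 1$, put $K_m=\{a\in L\mid a_{[S]}\in B^S\}$. Then $L$ is $n$-supernilpotent precisely when $K_{n+1}=1$, and $K_m\subseteq\gamma_mL$ by Lemma~\ref{corner}. For the opposite inclusion, it is enough to see that the $K_m$ form an $N$-sequence.

Clearly, $K_1=L$. The subloop $K_m$ is invariant under inner mappings, and hence normal, because $B^S$ contains the constants. Restricting functions to the subsets that contain a fixed element, we see that $K_{m+1}\subseteq K_m$. Finally, let $a_i\in K_{p_i}$ and let $S$ be a disjoint union of sets $S_i$ with $|S_i|=p_i$. Then $(a_i)_{[S_i]}\in B^S$, and so, for a basic operation $\theta$,
$$\theta(a_1,\ldots,a_k)_{[S]}=\theta\bigl((a_1)_{[S_1]},\ldots,(a_k)_{[S_k]}\bigr)\in B^S.\qedhere$$
\end{proof}

\subsection{Cubes for a group action}
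Let $G$ be a group acting transitively on a set $L$ with a base point $1$, and let $G=G_0=G_1\supseteq G_2\supseteq\ldots$ be subgroups such that $[G_i,G_j]\subseteq G_{i+j}$. For $g\in G$ and $T\subseteq S$, let $g_{[T]}$ be the transformation of the functions $2^S\to L$ that applies $g$ to the values at the sets containing $T$ and keeps the other values. Then
\begin{equation}\label{comm}
[g_{[T]},h_{[T']}]=[g,h]_{[T\cup T']}.
\end{equation}
A \emph{system of cubes} assigns to each $S$ a set $C^S$ of functions $2^S\to L$, called \emph{cubes of dimension} $|S|$, which contains the constant function $1$ and satisfies two conditions:
\begin{itemize}
\item[(C1)] $g_{[T]}(C^S)=C^S$ for all $T\subseteq S$ and $g\in G_{|T|}$;
\item[(C2)] if $f\in C^S$, $T\subseteq S$ and $f(U)=1$ for all $U\subsetneq T$, then $f(T)\in G_{|T|}\cdot1$.
\end{itemize}
We need two such systems. The first is the standard one of Host and Kra.

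\begin{lem}\label{hk}
Let $\Gamma^S$ be the group generated by all $g_{[T]}$ with $T\subseteq S$ and $g\in G_{|T|}$. The orbits $\Gamma^S\cdot 1$ of the constant function form a system of cubes.
\end{lem}
\begin{proof}
Only (C2) requires a proof. List the subsets of $S$ as $T_1,T_2,\ldots$ in the order of non-decreasing size. By \eqref{comm}, for each $j$ the generators with $T=T_i$, $i\ge j$, generate a normal subgroup of $\Gamma^S$. Hence, every element of $\Gamma^S$ has the form $\cdots(g_{T_2})_{[T_2]}(g_{T_1})_{[T_1]}$ with $g_T\in G_{|T|}$. The value of the corresponding cube $f$ at $U$ is obtained by applying to $1$ first the $g_V$ with $V\subsetneq U$, and then $g_U$. If $f(U)=1$ for all $U\subsetneq T$, induction on $|U|$ shows that all these $g_U$ fix $1$. Thus, $f(T)=g_T\cdot1$.
\end{proof}

\begin{lem}\label{transl}
For any loop $L$, the group $G=\Mlt(L)$ has a filtration $G_k$ as above for which the $C^S(L)$ form a system of cubes. Moreover, $G_k\cdot1=\gamma_kL$, and $L_a\in G_k$ for all $a\in\gamma_kL$.
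\end{lem}
\begin{proof}
Let $G_k$ consist of those $g$ for which $g_{[T]}$ maps $C^S(L)$ onto itself whenever $T\subseteq S$ and $|T|\le k$. These sets form a descending chain of subgroups, and (C1) holds by definition. Since $(L_a)_{[T]}$ and $(R_a)_{[T]}$ are the multiplications by $a_{[T]}$, we have $L_a,R_a\in G_k$ for $a\in\gamma_kL$. In particular, $G_1=G$ and $\gamma_kL\subseteq G_k\cdot1$. A set of size at most $i+j$ is a union of two sets of sizes at most $i$ and $j$, so \eqref{comm} gives $[G_i,G_j]\subseteq G_{i+j}$. If $g\in G_k$ and $|S|=k$, Lemma~\ref{corner} applied to the cube $g_{[S]}(1)$ shows that $g\cdot1\in\gamma_kL$. Now (C2) is Lemma~\ref{corner}.
\end{proof}

\subsection{Coordinates}\label{coords}
Fix $G$, the $G_k$ and a system of cubes. Let $H$ be the stabilizer of $1$. For $k\geq 1$, consider the abelian group
$$A_k=G_k/G_{k+1}(G_k\cap H)$$
and write $\bar g$ for the class of $g\in G_k$. For $y=g\cdot1$ with $g\in G_k$, put $\bar y=\bar g$. This is well defined, $\overline{hy}=\bar h+\bar y$ for $h\in G_k$, and $\bar y=0$ if and only if $y\in G_{k+1}\cdot1$. In the situation of Lemma~\ref{transl}, the map $y\mapsto\bar y$ identifies the group $\gamma_kL/\gamma_{k+1}L$ with $A_k$.

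A function $\psi$ from $2^S$ to an abelian group can be uniquely written as $\psi(U)=\sum_{T\subseteq U}\psi_T$. It has \emph{degree at most $d$} if $\psi_T=0$ for $|T|>d$. For functions with values in $\Q$, the degree of a product is at most the sum of the degrees. A function $\varphi$ from $L$ to an abelian group has degree at most $d$ if so does $\varphi\circ f$ for every cube $f$. By M\"obius inversion, the linear extension of such $\varphi$ to $\Z L$ vanishes on the \emph{alternating sum}
$$\sum_{U\subseteq S}(-1)^{|S\setminus U|}f(U)$$
of any cube of dimension greater than $d$.

\begin{lem}\label{degree}
If a cube $f$ takes values in $G_k\cdot1$, the function $\bar f\colon 2^S\to A_k$ has degree at most $k$.
\end{lem}
\begin{proof}
Go through the subsets $T$ of $S$ in the order of non-decreasing size, and modify the cube so as to make its value at $T$ equal to $1$. By (C2), this can be done by applying $(g_T)_{[T]}$ with $g_T\in G_{\max(k,|T|)}$. By (C1), the result is a cube. It still takes values in $G_k\cdot 1$, and its values at the earlier subsets are unchanged. We end with the constant cube, so $\bar f(U)=-\sum_{T\subseteq U}\bar g_T$. Here $\bar g_T=0$ for $|T|>k$.
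\end{proof}

Assume that $A_1,\ldots,A_{n-1}$ are free abelian of finite rank. Choose $b_1,\ldots,b_m\in G$ with weights $k_1\le\ldots\le k_m<n$ so that the $b_i$ of weight $k$ lie in $G_k$ and give a basis of $A_k$. Each $x\in L$ can be uniquely written as
\begin{equation}\label{normalform}
x=b_1^{e_1(x)}\cdots b_m^{e_m(x)}\,y,\qquad e_i(x)\in\Z,\quad y\in G_n\cdot1 .
\end{equation}
Put $e_*(x)=\bar y\in A_n$. No assumption is made about $A_n$; it may have torsion.

\begin{lem}\label{coord}
The function $e_i$ has degree at most $k_i$, and $e_*$ has degree at most $n$.
\end{lem}
\begin{proof}
Given a cube $f$, let $f_k(U)$ be obtained from the expression \eqref{normalform} for $f(U)$ by deleting the factors of weight less than $k$. Then $f_1=f$, and $f_k$ takes values in $G_k\cdot1$. Suppose that $f_k$ is a cube and $k<n$. The functions $e_i\circ f$ with $k_i=k$ are the components of $\bar f_k$, so they have degree at most $k$ by Lemma~\ref{degree}. If $\psi=e_i\circ f$ is one of them, the transformation that applies $b_i^{-\psi(U)}$ to the value at each $U$ is
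$$\prod_{|T|\le k}\bigl(b_i^{-\psi_T}\bigr)_{[T]},$$
and it preserves cubes by (C1). Applying these transformations in turn, we see that $f_{k+1}$ is a cube. By induction, $f_n$ is a cube, and $e_*\circ f=\bar f_n$ has degree at most $n$.
\end{proof}

\begin{prop}\label{key}
Let $J_1\supseteq J_2\supseteq\ldots$ be subgroups of $\Z L$ such that, for all $n\geq 1$,
\begin{itemize}
\item[(a)] $G_n\cdot1\subseteq1+J_n$, and $(g-1)J_n\subseteq J_{n+1}$ for all $g\in G$;
\item[(b)] $J_n$ is spanned by alternating sums of cubes of dimension at least $n$;
\item[(c)] $J_n/J_{n+1}$ is free abelian of finite rank.
\end{itemize}
Then $\bar y\mapsto y-1$ is an injective homomorphism $A_n\to J_n/J_{n+1}$, and $G_n\cdot1=L\cap(1+J_n)$.
\end{prop}
\begin{proof}
By (a), the map $g\mapsto g\cdot1-1$ is a homomorphism $G_n\to J_n/J_{n+1}$ that factors through $A_n$. Assume that injectivity is known for all indices less than $n$. By (c), the groups $A_1,\ldots,A_{n-1}$ are free abelian of finite rank, so that $e_*\colon L\to A_n$ is defined. By (b) and Lemma~\ref{coord}, its linear extension vanishes on $J_{n+1}$. It sends $y-1$ to $\bar y$ for $y\in G_n\cdot1$, and therefore gives a left inverse to $A_n\to J_n/J_{n+1}$.

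For the last statement, let $x\in L\cap(1+J_n)$. If $x\in G_k\cdot1$ with $k<n$, injectivity gives $\bar x=0$ in $A_k$, that is, $x\in G_{k+1}\cdot1$. Hence, $x\in G_n\cdot 1$.
\end{proof}

\section{The multiplication group}

\begin{thm}\label{mlt}
A loop $L$ is nilpotent if and only if $\Mlt(L)$ is nilpotent. If $L\neq1$ has class $n$ and $\Mlt(L)$ has class $c$, then
$$c\le n\le2^{c-1}.$$
Moreover, $L$ is torsion-free nilpotent if and only if $\Mlt(L)$ is torsion-free nilpotent.
\end{thm}
By Proposition~\ref{super}, the word ``nilpotent'', applied to $L$, may be replaced here with ``supernilpotent'', the class being the same.

\medskip

For a non-associative ring $\ga$, set $\ga\dep1=\ga$ and $\ga\dep{k+1}=\ga\,\ga\dep k+\ga\dep k\ga$. If a product has more than $2^{k-1}$ factors, then one of its two halves has more than $2^{k-2}$. By induction, this gives the well-known inclusion
\begin{equation}\label{depth}
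\ga^{2^{k-1}+1}\subseteq\ga\dep{k+1}.
\end{equation}
The ideal $\gm\dep{k+1}$ is spanned by the monomials whose binary tree has height at least $k$.

Let $L$ be a loop, $I\subset\Z L$ its augmentation ideal and $\Delta$ the augmentation ideal of the group ring of $\Mlt(L)$. We have $\Delta\cdot1=I$, and $\Delta$ is generated, as a right ideal, by the elements $L_a-1$ and $R_a-1$. It follows by induction that
\begin{equation}\label{delta}
\Delta^k\cdot1=I\dep k.
\end{equation}
Recall also that $\gamma_k\Mlt(L)\subseteq1+\Delta^k$. The upper bound in Theorem~\ref{mlt} comes from the following fact.

\begin{lem}\label{orbit}
For all $k\geq 1$ we have $\gamma_k\Mlt(F)\cdot1=F\cap(1+I\dep k)$.
\end{lem}
\begin{proof}
Apply Proposition~\ref{key} to the lower central series of $\Mlt(F)$, the cubes of Lemma~\ref{hk} and $J_k=\Delta^k\cdot1$. Condition (a) is clear. The group $J_k$ is spanned by the elements $(g_1-1)\cdots(g_k-1)\cdot1$, and such an element is the alternating sum of the cube $(g_1)_{[\{1\}]}\cdots(g_k)_{[\{k\}]}(1)$. This gives (b). By \eqref{depth}, \eqref{delta} and Lemma~\ref{taylor}, the quotient $J_k/J_{k+1}$ is isomorphic to $\gm\dep k/\gm\dep{k+1}$. This group is free abelian on the finite set of monomials of height $k-1$, so (c) holds as well.
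\end{proof}

\begin{proof}[Proof of Theorem~\ref{mlt}]
Assume that $\gamma_{n+1}L=1$. The subgroup $G_{n+1}$ of Lemma~\ref{transl} is normal in $\Mlt(L)$ and fixes $1$, so it is trivial. Since it contains $\gamma_{n+1}\Mlt(L)$, we get $c\le n$.

Conversely, assume that $\gamma_{c+1}\Mlt(L)=1$, and let $a\in\gamma_mL$ with $m=2^{c-1}+1$. The loop $L$ is a quotient of a free loop, each element of which lies in a free retract of finite rank. Hence, $a$ is the image of some $w\in\gamma_mF$ under a homomorphism $F\to L$, with $F$ free of finite rank. By \eqref{depth},
$$w-1\in I^m\subseteq I\dep{c+1},$$
and Lemma~\ref{orbit} gives $w=g\cdot1$ with $g\in\gamma_{c+1}\Mlt(F)$. Write $g$ as a product of commutators of weight $c+1$ in words in the left and right multiplications. The image of this expression in $\Mlt(L)$ is the identity, so $a=1$.

It remains to deal with torsion. If $D_{n+1}(L,\Q)=1$, the group $\Mlt(L)$ acts faithfully on $\Q L/I^{n+1}$ by unipotent operators, and so it is torsion-free. Now, let $\Mlt(L)$ be torsion-free nilpotent; then $\gamma_{n+1}L=1$ for some $n$. By the Jennings theorem, it suffices to show that $a=1$ whenever $w(a)=1$ for a word $w$ of degree $d\ne0$.

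Let $E$ be the quotient of the free loop on $x,y$ by its subloop $\gamma_{n+1}$ and by the relation $w(x)=1$. Let $\rho$ be the endomorphism of $E$ with $\rho(x)=1$ and $\rho(y)=y$. By Lemma~\ref{span}, the kernel of the map induced by $\rho$ on $\gamma_jE/\gamma_{j+1}E$ is generated by the finitely many brackets of weight $j$ that involve $x$. By multilinearity, their classes are annihilated by $d$. Thus, $\ker\rho$ is finite. As $L_x$ permutes the finite set $\rho^{-1}(y)$, we have $L_x^q(y)=y$ for some $q>0$. Sending $x$ to $a$ and $y$ to an arbitrary element of $L$, we obtain $L_a^q=1$. Therefore, $L_a=1$ and $a=1$.
\end{proof}

We now turn to examples. Let $L=1+\ga$ for a nilpotent ring $\ga$, and consider the ring homomorphism $\Z L\to\Z\oplus\ga$. If $\ga\dep{c+1}=0$, then \eqref{delta} shows that $\gamma_{c+1}\Mlt(L)$ fixes $1$, and hence is trivial. Similarly, if $\ga^{n+1}=0$ and $\ga$ has no additive torsion, then $D_{n+1}(L,\Q)=1$.

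\begin{prop}
Whenever $1\le c\le n\le2^{c-1}$, there is a torsion-free nilpotent loop of class $n$ whose multiplication group has class $c$.
\end{prop}
\begin{proof}
Take the non-commutative ring $\Z\{\bX\}$ on $n$ generators, and let $L=1+\ga$ with $\ga=\gm/(\gm^{n+1}+\gm\dep{c+1})$. Then $L$ is torsion-free nilpotent of class at most $n$, and $\Mlt(L)$ has class at most $c$. Since $n\le2^{c-1}$, there is a monomial $\mu$ of height less than $c$ that contains each $X_i$ exactly once. Replace each $X_i$ in $\mu$ with $1+X_i$, and each product with the loop commutator. The result lies in $\gamma_nL$. Its term of degree $n$ is the corresponding iterated ring commutator, in which $\mu$ has coefficient $1$. So, $L$ has class $n$. The direct product of $L$ with a torsion-free nilpotent group of class $c$ has the required properties.
\end{proof}

The upper bound is also attained by commutative loops, for which $\LMlt(L)=\Mlt(L)$, and by finite loops. The phenomenon was observed for $c=3$ in \cite{MPS} and \cite{SS}.

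\begin{prop}
Let $c\ge3$, and let $\Lambda$ be $\Z$ or $\Fp$. The commutative loop $L=\Lambda^c$ with the product
$$(a\cdot b)_1=a_1+b_1,\qquad (a\cdot b)_k=a_k+b_k+a_{k-1}b_{k-1}\quad(2\le k\le c)$$
has class $2^{c-1}$, while $\LMlt(L)$ has class $c$.
\end{prop}
\begin{proof}
We have $L=1+\ga$, where $\ga$ has a basis $t_1,\ldots,t_c$ with $t_k^2=t_{k+1}$, $t_c^2=0$ and $t_it_j=0$ for $i\ne j$. As $\ga\dep{c+1}=0$, the group $\Mlt(L)$ has class at most $c$. By Theorem~\ref{mlt}, it is enough to find, for $3\le k\le c$, an element $u_k\in\gamma_{2^{k-1}}L$ of the form $1-t_k+\ldots$, where the dots stand for terms with greater indices.

In $\ga$ we have
$$(ab)z-a(bz)=\sum_{j\ge2}b_{j-1}(a_{j-1}z_j-a_jz_{j-1})\,t_{j+1},$$
and the loop associator $(1+a,1+b,1+z)$ has the same first non-trivial term. Let $x=1+t_1$, so that $xx=1+2t_1+t_2$. Since $(1+a,x,x)=1-a_2t_3+\ldots$, we can take for $u_3$ the deviation of the associator in its first argument, with all four arguments equal to $x$. Next, $(1+a,1+b,u_3)=1-a_2b_2t_4+\ldots$. Take the deviation in the first and then in the second argument, and set the four resulting arguments equal to $x$; this gives $u_4\in\gamma_8L$. For $k\ge5$, put $u_k=(u_{k-2},u_{k-2},u_{k-1})$.
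\end{proof}

In general, the converse implication in Theorem~\ref{mlt} fails for the left multiplication group. Consider $\Z^2$ with the product
$$(p,q)(p',q')=\bigl(p+p',\,q+q'+(2^{|p|}-1)p'\bigr).$$
Its left multiplications are unitriangular affine maps of the plane, so they generate a group of class at most $2$. On the other hand, the associator of $(p,0)$, $(1,0)$ and $(1,0)$ is $(0,2^p-1)$ for $p\ge0$. All the iterated deviations in the first argument, evaluated at $(1,0)$, are therefore equal to $(0,1)$, and the loop is not nilpotent.

\section{The dimension subloops of a free loop}

Let $\delta$ be the coproduct on $\Z\{\bX\}$, that is, the ring homomorphism given by $\delta(X_i)=X_i\otimes1+1\otimes X_i$. An element $\xi$ is \emph{primitive} if $\delta(\xi)=\xi\otimes1+1\otimes\xi$.

\begin{thm}\label{magnus}
Let $F$ be a free loop or a free commutative loop of finite rank. For all $n\geq 1$:
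\begin{enumerate}
\item $\gamma_nF=D_n(F,\Z)=D_n(F,\Q)$;
\item the degree $n$ term of the Magnus map is an isomorphism of $\gamma_nF/\gamma_{n+1}F$ onto the group of all primitive elements of degree $n$ in $\Z\{\bX\}$;
\item for a prime $p$, the subloop $D_n(F,\Fp)$ is normally generated by the elements $L_a^{p^j}(1)$ with $a\in\gamma_iF$ and $ip^j\ge n$.
\end{enumerate}
\end{thm}
In particular, the free nilpotent loops $F/\gamma_{n+1}F$ are torsion-free nilpotent. The equality $\gamma_nL=D_n(L,\Z)$ cannot hold for all loops, since it fails for groups \cite{Rips}.

\subsection{The integral dimension subloops}
Apply Proposition~\ref{key} to the filtration and the cubes of Lemma~\ref{transl}, with $J_n=I^n\subset\Z F$. Condition (a) holds because $\gamma_nF\subseteq D_n(F,\Z)$. The ideal $I^n$ is spanned by the products of elements $a_1-1,\ldots,a_m-1$ with $a_s\in F$ and $m\ge n$, with arbitrary parentheses. Such a product is the alternating sum of the cube obtained by multiplying the $(a_s)_{[\{s\}]}$ with the same parentheses. This gives (b), and (c) follows from Lemma~\ref{taylor}.

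We conclude that $\gamma_nF=D_n(F,\Z)$ and that $\gamma_nF/\gamma_{n+1}F$ embeds into $I^n/I^{n+1}\cong\gm^n/\gm^{n+1}$. In particular, it is free abelian of finite rank. Since $\Z F/I^n$ has no torsion, $D_n(F,\Z)=D_n(F,\Q)$. This proves (1).

\subsection{The primitive elements}
Fix $n$, and choose $a_1,\ldots,a_m\in F$ of weights $k_1\le\ldots\le k_m<n$ so that those of weight $k$ give a basis of $\gamma_kF/\gamma_{k+1}F$. We use the coordinates \eqref{normalform} with $b_i=L_{a_i}$. For a sequence $\alpha=(\alpha_1,\ldots,\alpha_m)$ of non-negative integers, put $|\alpha|=\sum k_i\alpha_i$ and
$$M_\alpha=(b_1-1)^{\alpha_1}\cdots(b_m-1)^{\alpha_m}\cdot1\in I^{|\alpha|},\qquad \binom e\alpha=\prod_i\binom{e_i}{\alpha_i}.$$

\begin{lem}\label{pbw}
For $0\le k<n$, the $M_\alpha$ with $k\le|\alpha|<n$ form a basis of $I^k/I^n$, where $I^0=\Z F$. For each $x\in F$,
\begin{equation}\label{expansion}
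x\equiv\sum_{|\alpha|<n}\binom{e(x)}\alpha M_\alpha\mod I^n.
\end{equation}
\end{lem}
\begin{proof}
The operator $b_i-1$ sends $I^j$ to $I^{j+k_i}$. Expanding each power in \eqref{normalform} by the binomial formula, we get \eqref{expansion}. Hence, the $M_\alpha$ with $|\alpha|<n$ span $\Z F/I^n$. By Lemma~\ref{coord}, the function $\binom e\beta$ has degree at most $|\beta|$, so its linear extension vanishes on $I^{|\beta|+1}$. Its value on $M_\alpha$ is its iterated finite difference of order $\alpha$ at $e=0$, which is $1$ if $\alpha=\beta$ and $0$ otherwise. Thus, the $M_\alpha$ are linearly independent modulo $I^n$, and an element of $I^k$ involves no $M_\beta$ with $|\beta|<k$.
\end{proof}

Under the identification of $\bigoplus I^k/I^{k+1}$ with $\Z\{\bX\}$, the coproduct $\delta$ is induced by the map $x\mapsto x\otimes x$, $x\in F$. It follows that the class $\xi_i$ of $a_i-1$ is primitive. The class $\overline M_\alpha$ of $M_\alpha$ is the ordered right-normed product in which $\xi_i$ occurs $\alpha_i$ times. By Lemma~\ref{pbw}, these products form a basis of $\Z\{\bX\}$ in degrees less than $n$. Since $\delta$ is a homomorphism,
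$$\delta(\overline M_\alpha)=\sum_{\beta\le\alpha}\binom\alpha\beta\,\overline M_\beta\otimes\overline M_{\alpha-\beta}.$$
For distinct $\alpha$, these sums have no terms in common. Therefore, a primitive combination of the $\overline M_\alpha$ involves only those with $\sum\alpha_i=1$, that is, the $\xi_i$. As $n$ is arbitrary, this proves (2).

Counting the $\overline M_\alpha$, we also see that the ranks $d_k$ of the groups $\gamma_kF/\gamma_{k+1}F$ are determined by the Hilbert series of $\Z\{\bX\}$. For the free loop of rank $r$ we obtain the analogue of Witt's formula:
$$\prod_{k\ge1}(1-t^k)^{-d_k}=1+\sum_{k\ge1}\frac1k\binom{2k-2}{k-1}r^kt^k.$$

\subsection{Positive characteristic}
Let $K$ be the normal subloop generated by the elements listed in (3); it contains $\gamma_nF$. Over $\Fp$ we have $L_a^{p^j}(1)-1=(L_a-1)^{p^j}(1)$, so that $K\subseteq D_n(F,\Fp)$.

Conversely, let $x\in D_n(F,\Fp)\cap\gamma_kF$ with $k<n$, and let $q$ be the least power of $p$ with $kq\ge n$. By Lemma~\ref{pbw}, for each $i$ with $k_i=k$ the numbers $\binom{e_i(x)}{l}$ with $0<kl<n$ are divisible by $p$. This forces $e_i(x)$ to be divisible by $q$. Hence, $x$ is congruent modulo $\gamma_{k+1}F$ to an element of $K\cap\gamma_kF$. Dividing by this element and repeating the argument, we arrive at an element of $\gamma_nF\subseteq K$. So, $x\in K$, and the proof of Theorem~\ref{magnus} is complete.

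\section{Free products and injectivity of the Magnus map}

In this section $\Bbbk$ is a field, and $I^\infty$ is the intersection of the powers of the augmentation ideal in a loop algebra over $\Bbbk$.

\begin{thm}\label{product}
Let $L$ be the free product of a free loop and of a family of loops $Q_\lambda$ such that $\bigcap_nD_n(Q_\lambda,\Bbbk)=1$. Then $I^\infty=0$ in $\Bbbk L$. The same is true in the variety of commutative loops.
\end{thm}
For $\Bbbk=\Q$, this shows that free products of residually torsion-free nilpotent loops are residually torsion-free nilpotent. The case of the empty family contains the residual theorem of \cite{MPS}.

\begin{cor}
For any commutative unital ring $\Lambda$, the Magnus map is injective on $\Lambda F$.
\end{cor}
\begin{proof}
Let $V\subset\Z F$ be spanned by a finite subset of $F$. By Theorem~\ref{product} and Lemma~\ref{taylor}, for some $n$ the map $V\to\Z\{\bX\}/\gm^n$ is injective over $\Q$, and hence modulo all but finitely many primes. By the same theorem, we can increase $n$ so that it is injective modulo all primes. Then it is split injective, and remains injective after tensoring with $\Lambda$.
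\end{proof}

We begin the proof of Theorem~\ref{product} with a standard remark.

\begin{lem}\label{indep}
If $\bigcap_nD_n(Q,\Bbbk)=1$, then $I^\infty=0$ in $\Bbbk Q$.
\end{lem}
\begin{proof}
Distinct elements $z_1,\ldots,z_m$ of $Q$ are pairwise distinct modulo some $I^n$. So, for each $j>1$ there is a linear form $\varphi_j$ that vanishes on $I^n$ and at $z_j$, and equals $1$ at $z_1$. The coproduct $z\mapsto z\otimes z$ sends $I^k$ into $\sum_{i+j=k}I^i\otimes I^j$. Hence, the pointwise product of the $\varphi_j$ on $Q$ extends to a linear form that vanishes on $I^\infty$. It shows that $z_1$ has coefficient zero in any combination of the $z_j$ that lies in $I^\infty$.
\end{proof}

\subsection{Partial loops}
We recall the construction of Bates \cite{Bates} and Evans \cite{Evans}. A \emph{partial loop} is a set $P\ni1$ with a collection of triples $(a,b,c)$, written as $ab=c$, which includes the trivial triples $1a=a$ and $a1=a$, and in which two distinct triples agree in at most one position. Suppose that two elements, placed in two given positions, are not part of any triple. An \emph{elementary extension} adds a new element $w$ that completes them to a triple, together with the trivial triples for $w$. The result is again a partial loop, and each homomorphism from $P$ to a loop extends to it uniquely. Iterating, transfinitely if necessary, until all pairs are completed, one obtains the loop freely generated by $P$.

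Let $P_0$ be the union of the $Q_\lambda$, with their units identified, and of a basis of the free factor, whose elements occur in trivial triples only. The loop freely generated by $P_0$ is $L$. Each new element depends on two earlier ones. So, any finite subset of $L$ lies in a partial loop $P$ obtained from $P_0$ by finitely many elementary extensions.

\subsection{Proof of Theorem~\ref{product}}
Let $\ga=I/I^\infty$ and, for $x\in L$, let $\hat x\in\ga$ be the class of $x-1$. We show, by induction on the number of extensions, that the $\hat p$ with $p\in P\setminus\{1\}$ are linearly independent. Equivalently, the elements of $P$ are linearly independent in $\Bbbk L/I^\infty$. The theorem follows from this.

Let $\rho_\lambda\colon L\to Q_\lambda$ be the retraction that sends the rest of $P_0$ to $1$. By Lemma~\ref{indep}, a linear relation among the $\hat p$ with $p\in P_0$ cannot involve elements of $Q_\lambda\setminus\{1\}$. Nor can it involve a free generator $x$: the homomorphism $L\to(\Bbbk,+)$ that sends $x$ to $1$ and the rest of $P_0$ to $0$ extends to a linear form vanishing on $I^2$. This settles the case $P=P_0$.

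Assume the claim for $P$, and adjoin an element $w$ by means of a triple $uv=z$. Here $u,v\ne1$, and exactly one of $u,v,z$ is $w$. Suppose, for a contradiction, that
\begin{equation}\label{dependent}
\hat w=\sum_{q\in P\setminus\{1\}}\mu_q\hat q.
\end{equation}
Let $W\subseteq\ga\otimes\ga$ be spanned by the $\hat p\otimes\hat q$ such that the product $pq$ is defined in $P$.

\smallskip
\emph{Step 1: $\hat u\otimes\hat v\notin W$.} If $w=z$, this follows from the induction assumption, since $uv$ is not defined in $P$. Let $w=v$. If $\hat u\otimes\hat w\in W$, then $uq$ is defined in $P$ whenever $\mu_q\ne0$. By \eqref{dependent}, the element $z=uw$ is congruent modulo $I^\infty$ to a linear combination of $u1$ and of these $uq$. All of them are different from $z$, because no triple of $P$ has $u$ in the first position and $z$ in the third. This contradicts the induction assumption. The case $w=u$ is symmetric.

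\smallskip
\emph{Step 2: a separating form.} Call a linear form on $\ga\otimes\ga$ \emph{continuous} if it vanishes on $\ga^m\otimes\ga+\ga\otimes\ga^m$ for some $m$. Any linear form on a finite-dimensional subspace extends to a continuous one, since each finite-dimensional subspace of $\ga$ embeds into some $\ga/\ga^m$.

Regard the $\rho_\lambda$ as endomorphisms of $\ga$. They are orthogonal idempotents, and each element of $\ga$ is killed by almost all of them. Thus, $\pi=\sum_\lambda\rho_\lambda\otimes\rho_\lambda$ is an idempotent that preserves the subspaces $\ga^m\otimes\ga+\ga\otimes\ga^m$. Its image is the part of $W$ spanned by the triples of $P_0$. Consequently, $(1-\pi)W$ is finite-dimensional and, by Step 1, does not contain $(1-\pi)(\hat u\otimes\hat v)$. Separating them by a continuous form and composing with $1-\pi$, we obtain a continuous form $B$ with
$$B(W)=0,\qquad B(\hat u\otimes\hat v)=1.$$

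\emph{Step 3: a central extension.} Following Higman, make $L\times\Bbbk$ into a loop by
$$(x,s)(y,t)=\bigl(xy,\,s+t+B(\hat x\otimes\hat y)\bigr).$$
The map $p\mapsto(p,0)$ is a homomorphism on $P$. Its restriction to $P_0$ extends to a homomorphism $x\mapsto(x,\tau(x))$ on $L$, and $\tau$ vanishes on $P$ by the uniqueness of extensions. We have
$$\tau(xy)-\tau(x)-\tau(y)=B(\hat x\otimes\hat y),$$
and the triple $uv=z$ gives $\tau(w)=\pm1$. Extend $\tau$ to $\Bbbk L$ by linearity. The same identity says that $\tau(\xi\eta)$, for $\xi,\eta\in I$, is the value of $B$ on the class of $\xi\otimes\eta$. As $B$ is continuous, $\tau$ vanishes on $I^{2m}$ for some $m$, and hence on $I^\infty$. Applying $\tau$ to \eqref{dependent}, we get $\pm1=0$. This contradiction completes the induction.

\subsection{The commutative case}
Require the collection of triples to be symmetric in the first two positions, and add each new triple together with its mirror image. Replace $\ga\otimes\ga$ by the symmetric square of $\ga$. The form $B$ is then symmetric, so the loop $L\times\Bbbk$ is commutative, and the three steps go through without change.

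\end{document}
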